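# Rough conductors with almost constant field: rigidity and sharp universal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<N$. We prove that a connected conductor of diameter $d$ lies between two concentric balls whose radii differ by at most $C(N,p)\,d^2\operatorname{osc}|\nabla u|$. Here $u$ is the $p$-capacitary potential and the oscillation is taken over the boundary. The constant does not depend on the regularity of the conductor, and both the linear rate and the factor $d^2$ are optimal. The result holds for sets of finite perimeter, with the boundary condition understood distributionally, under an integrability condition weaker than the usual upper density bound. In this class only balls have uniform equilibrium charge, even without connectedness.

## 1. Introduction

Throughout, $1<p<N$ and $\alpha=\frac{N-p}{p-1}$. The $p$-capacitary potential of a bounded domain $\Omega$ solves
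$$\Delta_pu=0\ \text{ in }\mathbb R^N\setminus\overline\Omega,\qquad u=1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ at }\infty .$$

### Known results

*Rigidity.* Reichel [Re] proved that a smooth domain with $|\nabla u|$ constant on $\partial\Omega$ is a ball. Garofalo and Sartori [GS] treated star-shaped domains without assuming smoothness, and Poggesi [Po, Theorem 1.1] treated all bounded domains. Both papers require $|\nabla u|\to c$ *uniformly* at the boundary, which itself forces the boundary to be smooth.

A weaker hypothesis, that of Gruber's conjecture, is that the equilibrium measure is a multiple of surface measure. For $p=2$, Mendez and Reichel [MR] proved rigidity under this hypothesis for convex bodies. The regularity theorem of Domingo-Pasarin and Ros-Oton [DR] reduces the Lipschitz case, again for $p=2$, to the smooth one.

For related problems in *bounded* rough domains, Lewis and Vogel [LV1, LV2] and Figalli and Zhang [FZ] proved rigidity under a uniform upper density bound on the surface measure. For the torsion problem, Zhang [Z] showed that this bound cannot simply be dropped, and that for planar Jordan domains it can be replaced by the Smirnov condition.

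*Stability.* There are many results for the interior torsion problem; see [BNST, MP] and, for $p\ne2$, [CGPS, ZZ]. The estimate in [CGPS] is log-Lipschitz in $L^2$ norms, with a constant depending on the $C^{2,\gamma}$ regularity of the domain. In exterior domains, Ciraolo and Pollastro [CP] treat a fractional problem with a parallel-surface condition. I know of no earlier global stability estimate for the problem of [Re, GS, Po], even for $p=2$.

### New results

Let $E\subset\mathbb R^N$ be a bounded set of finite perimeter with $|E|>0$. Let $\sigma=\mathcal H^{N-1}\llcorner\partial^*E$, and let $\nu$ be the outer normal. Our only geometric assumption is
$$M(x):=\sup_{r>0}\frac{\sigma(B_r(x))}{r^{N-1}}\in L^q(\sigma)\quad\text{for some }q\in(\alpha,\infty). \tag{M}$$

The upper density bound is the condition $M\in L^\infty(\sigma)$, which holds for all Lipschitz domains. Condition (M) is strictly weaker. For example, remove from the unit ball, for each $j\geq1$, a family of $j$ concentric shells centred at $2^{-j}e_1$ with radii between $2^{-j-4}$ and $2^{-j-3}$. On the $j$-th family $M\approx j$, so $M$ is unbounded but lies in every $L^q$ with $q<\infty$.

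**Definition.** A set $E$ satisfying (M) is a *conductor with field* $g$, where $0\le g\in L^\infty(\sigma)$, if there is $u\in L^{Np/(N-p)}(\mathbb R^N)$ with $\nabla u\in L^p(\mathbb R^N)$ such that
$$u=1\ \text{ a.e. in }E,\qquad -\Delta_pu=\mu:=g^{p-1}\sigma\ \text{ in }\mathcal D'(\mathbb R^N). \tag{1}$$

Every smooth bounded open set is a conductor, with $g=|\nabla u|$ computed from outside. Put
$$\Omega=\{x:|B_r(x)\setminus E|=0\text{ for some }r>0\},\qquad \overline E=\{x:|B_r(x)\cap E|>0\text{ for all }r>0\},$$
and $d=\operatorname{diam}\overline E$. The set $\Omega$ is open and $\overline E$ is compact. Define
$$r_i(z)=\operatorname{dist}(z,\Omega^c),\qquad r_e(z)=\max_{x\in\overline E}|x-z|,\qquad h(E)=\min_z\big(r_e(z)-r_i(z)\big).$$
Thus $h(E)\le d$ is the least gap between concentric inner and outer balls.

**Theorem 1 (rigidity).** A conductor with constant field $g=c$ is, up to a null set, a ball of radius $\alpha/c$.

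**Theorem 2 (stability).** Let $E$ be a conductor with $0\le a\le g\le b$ $\sigma$-a.e. If $\overline E$ is connected, then
$$\boxed{\,h(E)\le C(N,p)\,d^2\,(b-a).\,} \tag{2}$$
Without connectedness, (2) holds with a constant depending also on an upper bound for $bd$.

The constant does not depend on $q$ or $\|M\|_{L^q}$, and no smallness is assumed. For this reason the estimate passes to arbitrary continua.

**Corollary 3.** Let $K\neq\emptyset$ be compact and connected. Let $u$ be $p$-harmonic in $K^c$, with $u\to1$ at $\partial K$ and $u\to0$ at infinity. Suppose that
$$0<a\le\liminf|\nabla u(x)|\le\limsup|\nabla u(x)|\le b<\infty\qquad\text{as }\operatorname{dist}(x,K)\to0 .$$
Then $B_{r_1}(z)\subset K\subset\overline B_{r_2}(z)$ for some $z,r_1,r_2$ with $r_2-r_1\le C(N,p)(\operatorname{diam}K)^2(b-a)$.

The main theorem of [Po] is the case $a=b$, with $K$ the closure of the domain.

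For $p=2$, Theorem 1 gives Gruber's conjecture in the class (M): *if $\int|x-y|^{2-N}d\sigma(y)$ is constant a.e. in $E$, then $E$ is a ball.* Indeed, this potential is at most $CdM$ on $\partial^*E$, so it has finite energy, and a multiple of it solves (1).

Section 8 shows that (2) is sharp. The constant is obtained by compactness and is not explicit. I do not claim that the range of $q$ in (M) is optimal.

### Method

As in [GS, Po], we combine a gradient bound, a Pohozaev identity and a mean curvature inequality. The gradient bound uses a level-set convexity argument related to the monotonicity formulas of [AFM]. The use of blow-ups at the reduced boundary follows [LV2, FZ]. Since $\partial E$ has no usable curvature, we prove a Heintze–Karcher inequality (compare [DM]) for a distance function corrected by the potential. The linear rate comes from a linearization in the spirit of De Silva [DS]. No free boundary regularity theorem is used.

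## 2. Standard tools

We use the basic theory of sets of finite perimeter [Ma] and the following facts.

**(F1)** $p$-harmonic functions satisfy the comparison principle, Harnack's inequality and interior $C^{1,\gamma}$ estimates. They are smooth where the gradient is nonzero. See [Li, To]. In particular:

- If $V>0$ is $p$-harmonic in $B_\rho(y)$, then $|\nabla V(y)|\le C_0V(y)/\rho$.
- Entire $p$-harmonic functions of at most linear growth are affine.
- Two ordered $p$-harmonic functions that touch at a point with nonzero gradient agree near that point.

Odd reflection across a hyperplane on which the function vanishes preserves $p$-harmonicity.

**(F2)** (Serrin [Se].) Let $V\in W^{1,p}(B_{4r})$ solve $\Delta_pV=\operatorname{div}F$, with $F\in L^s(B_{4r})$ and $s>N/(p-1)$. Then $V$ is locally Hölder continuous, with interior estimates in terms of local bounds for $|V|$ and $\|F\|_{L^s}$. If $V\ge0$, then
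$$\sup_{B_r}V\le C\Big(\inf_{B_r}V+r\big(r^{-N/s}\|F\|_{L^s(B_{4r})}\big)^{1/(p-1)}\Big).$$

**(F3)** Suppose that continuous functions $V_j\in W^{1,p}_{\rm loc}$ with $\Delta_pV_j\ge0$ converge locally uniformly to $V$. Then $\nabla V_j\to\nabla V$ in $L^p_{\rm loc}$, and $\Delta_pV_j\rightharpoonup\Delta_pV$ as measures. Indeed, Caccioppoli's inequality bounds the gradients and the measures locally. One then tests with a cutoff times $V_j-V$ and uses the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$.

## 3. Boundary values of the gradient

Fix a conductor. In this section only, constants may depend on it. Put
$$v=1-u,\qquad \omega=M^q\sigma,\qquad m=(q+1)(p-1)>N-1,\qquad \beta=\frac{N-p}{N-1}.$$
By (M), $\omega$ is a finite measure.

If $A\subset B_\rho(x)$ is a Borel set, then $M\ge(2\rho)^{1-N}\sigma(A)$ on $A$. Hence
$$\big(\rho^{1-N}\sigma(A)\big)^{q+1}\le C\rho^{1-N}\omega(A).$$
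Let $B=B_{4r}(x_0)$, and let $F(x)=c_N\int_B(x-y)|x-y|^{-N}d\mu(y)$, normalized so that $\Delta_pv=\operatorname{div}F$ in $B$. Summing over $\rho=8r2^{-j}$, $j\ge0$, we get for $x\in B$
$$|F(x)|\le C\sum_\rho\big(\rho^{1-N}\omega(B\cap B_\rho(x))\big)^{1/(q+1)}.$$
Since $m>N-1$, we can choose $s$ with $\max\{q+1,\frac N{p-1}\}<s<\frac{N(q+1)}{N-1}$. By Fubini's theorem,
$$\int\omega(B\cap B_\rho(x))^{s/(q+1)}dx\le|B_\rho|\,\omega(B)^{s/(q+1)}.$$
Minkowski's inequality now gives
$$r^{-N/s}\|F\|_{L^s(B)}\le C\big(r^{1-N}\omega(B)\big)^{1/(q+1)}. \tag{3}$$

By (F2), $u$ is continuous, so $u=1$ on $\overline E\supset\operatorname{supp}\sigma$. Outside $\overline E$ it is $p$-harmonic. It tends to $0$ at infinity, by its integrability and interior estimates. Hence $0<u\le1$.

Put $K=\{u=1\}$ and $D=\{u<1\}$. Then $\Omega\subset\overline E\subset K$; we do not assume $K=\overline E$. By (F2) and (3),
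$$\sup_{B_r(x_0)}v\le Cr\big(r^{1-N}\omega(B_{4r}(x_0))\big)^{1/m}\qquad(x_0\in K,\ r>0). \tag{4}$$

Test (1) with $\varphi(u)$, where $\varphi$ is Lipschitz and vanishes near $0$. This gives $\int\varphi'(u)|\nabla u|^p=\varphi(1)\mu(\mathbb R^N)$. Thus
$$\text{the image of }|\nabla u|^pdx\text{ under }u\text{ is }\mu(\mathbb R^N)\text{ times Lebesgue measure on }(0,1). \tag{5}$$
In particular, for $0<t<1/4$ the measure
$$\mu_t=t^{-1}|\nabla v|^p\,\mathbf 1_{\{t<v<2t\}}\,dx$$
has the same mass as $\mu$. It is supported in the compact set $\{u\ge1/2\}$.

**Lemma 4.** Let $f$ be continuous on $\{u\ge1/2\}\times\mathbb R^N$, with $|f(x,\xi)|\le C(1+|\xi|)^\beta$. Then
$$\lim_{t\to0}\int f(x,\nabla v)\,d\mu_t=\int f(x,g\nu)\,d\mu .$$

*Proof.* **Step 1: blow-up.** Let $x\in\partial^*E$ be a Lebesgue point of $g^{p-1}$ and $M^q$ with respect to $\sigma$. Put $v_t(z)=v(x+tz)/t$.

We have $\sup_rr^{1-N}\omega(B_r(x))<\infty$. So (3), (4) and (F2) show that $0\le v_t\le C_x|z|$ and that the $v_t$ are locally equicontinuous. By De Giorgi's blow-up theorem and (F3), every limit $V$ vanishes on $\{z\cdot\nu\le0\}$ and satisfies
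$$\Delta_pV=g(x)^{p-1}\mathcal H^{N-1}\llcorner\nu^\perp .$$
By odd reflection and (F1), $V$ is a multiple of $(z\cdot\nu)_+$, and the equation identifies the multiple. Thus $v_t\to g(x)(z\cdot\nu)_+$ locally uniformly and in $W^{1,p}_{\rm loc}$.

**Step 2: bounded $f$.** Suppose first that $f\ge0$, and fix $L>0$. By Fubini's theorem, $\int f\,d\mu_t\ge\int I_t\,d\mu$, where
$$I_t(x)=\int_{B_{Lt}(x)}\frac{f(y,\nabla v(y))}{\mu(B_{Lt}(y))}\,d\mu_t(y)
=\int_{B_L\cap\{1<v_t<2\}}\frac{f(x+tz,\nabla v_t)\,|\nabla v_t|^p}{t^{1-N}\mu(B_{Lt}(x+tz))}\,dz .$$
Let $x$ be as in Step 1, with $g(x)>2/L$. The last denominator tends to $g(x)^{p-1}\mathcal H^{N-1}(B_L(z)\cap\nu^\perp)$. This area equals the area of the slice of $B_L$ through $z$ parallel to $\nu^\perp$. Fatou's lemma and integration by slices therefore give
$$\liminf_{t\to0} I_t(x)\ge f(x,g\nu)\,g\int_{1/g}^{2/g}ds=f(x,g\nu).$$
Apply Fatou's lemma in $x$ and let $L\to\infty$. We obtain $\liminf\int f\,d\mu_t\ge\int f(x,g\nu)\,d\mu$.

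For a general bounded $f$, apply this to $\sup|f|\pm f$. Since $\mu_t$ and $\mu$ have equal masses, the lemma follows for bounded $f$.

**Step 3: tails.** Let $T=\{t<v<2t,\ |\nabla v|>\lambda\}$ and $r=2C_0t/\lambda$. If $y\in T$, then $\operatorname{dist}(y,K)<r$ by (F1). Since $v(y)>t$, inequality (4) at a nearest point of $K$ gives
$$\omega(B_{5r}(y))\ge c\lambda^mr^{N-1}.$$
Integrating over $y\in T$ yields $|T|\le Cr\lambda^{-m}\le Ct\lambda^{-1-m}$. A dyadic sum then gives
$$\int_{\{|\nabla v|>\lambda\}}|\nabla v|^\beta\,d\mu_t\le C\lambda^{p-1+\beta-m},$$
uniformly in $t$. The exponent is negative because $p-1+\beta\le N-1<m$. The lemma follows by truncating $f$. ∎

## 4. The sharp gradient bound and the Pohozaev identity

By (5), $\mu\ne0$, so $b>0$. Our statements are invariant under dilations. From now on we **normalize** $b=\alpha$ and put
$$\varepsilon=1-a/b,\qquad\delta=\varepsilon d,\qquad w=u^{-1/\alpha}.$$
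For the unit ball, $w=\max\{1,|x|\}$. In general $w\ge1$ and $K=\{w=1\}$. Where $\nabla w\ne0$ in $D$, the equation reads $\Delta_pw=(N-1)|\nabla w|^p/w$, that is,
$$\mathcal F[w]:=\Delta w+(p-2)\frac{D^2w(\nabla w,\nabla w)}{|\nabla w|^2}-(N-1)\frac{|\nabla w|^2}{w}=0. \tag{6}$$
Comparison with the potentials of balls gives
$$\frac{|x-z|}{r_e(z)}\le w(x)\le\max\Big\{1,\frac{|x-z|}{r_i(z)}\Big\}, \tag{7}$$
where the upper bound requires $z\in\Omega$.

**Proposition 5.** The function $w$ is $1$-Lipschitz on $\mathbb R^N$. Consequently $|\nabla u|\le\alpha$, $r_e(z)\ge1$ for all $z$, $d\ge1$, and $\varepsilon\le\delta$.

*Proof.* **A differential inequality.** Where $P:=|\nabla w|>0$ in $D$, put
$$n=\nabla w/P,\qquad A=I+(p-2)n\otimes n,\qquad\mathcal L=\operatorname{div}(P^{p-2}A\nabla\,\cdot\,).$$
Let $T$ be the restriction of $D^2w$ to $n^\perp$, and split $\nabla P=\nabla'P+P_nn$. Differentiating the equation gives
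$$P^{2-p}\mathcal L(P^2/2)=|T|^2+p|\nabla'P|^2+(p-1)P_n^2+(N-1)\Big(\frac{pP^2P_n}{w}-\frac{P^4}{w^2}\Big).$$
By (6), $\operatorname{tr}T=(N-1)P^2/w-(p-1)P_n$. Also,
$$|T|^2\ge\frac{(\operatorname{tr}T)^2}{N-1},\qquad \mathcal L(P^2/2)=P\mathcal LP+P^{p-2}A\nabla P\cdot\nabla P.$$
With $k=N-2+\alpha$, these relations give
$$\begin{aligned}P^{3-p}\mathcal LP&\ge(p-1)|\nabla'P|^2+\frac{(p-1)^2}{N-1}P_n^2+k(p-1)\frac{P^2P_n}{w}\\
&\ge(1-\beta)A\nabla P\cdot\nabla P+\frac{kP}{w}A\nabla P\cdot\nabla w .\end{aligned}$$
Hence $\operatorname{div}(w^{-k}P^{p-2}A\nabla P^\beta)\ge0$.

Choose a smooth convex function $\Psi$ with $\Psi=0$ on $(-\infty,1]$, $\Psi>0$ on $(1,\infty)$, and $\Psi'\le1$. The function $G=\Psi(P^\beta)$ vanishes near the critical points of $w$. So it is smooth in all of $D$, and
$$\operatorname{div}(w^{-k}P^{p-2}A\nabla G)\ge0\quad\text{in }D. \tag{8}$$

**Convexity.** Put $\tau=1/u=w^\alpha$. The field $w^{-k}P^{p-2}A\nabla\tau$ is a positive constant multiple of $X=-|\nabla u|^{p-2}\nabla u$, which is divergence free in $D$. Test (8) with $\varphi(\tau)$, where $0\le\varphi\in C_c^\infty(1,\infty)$:
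$$0\le-\int\varphi'(\tau)X\cdot\nabla G=\int\varphi''(\tau)\,G\,X\cdot\nabla\tau=\int\varphi''(\tau)\,G\,u^{-2}|\nabla u|^p .$$
Thus the image of $Gu^{-2}|\nabla u|^pdx$ under $\tau$ has a convex density $J\ge0$ on $(1,\infty)$.

For large $|x|$, comparison gives $u\ge c|x|^{-\alpha}$, and (F1) gives $|\nabla u|\le Cu/|x|$. So $P$ and $G$ are bounded near infinity. By (5), $J$ is bounded near infinity. Being convex, it is nonincreasing.

The interval $(\frac1{1-t},\frac1{1-2t})$ has length at least $t$. Hence, by Lemma 4 and $g\le\alpha$,
$$J\Big(\frac1{1-2t}\Big)\le\int Gu^{-2}\,d\mu_t\longrightarrow\int\Psi\big((g/\alpha)^\beta\big)\,d\mu=0 .$$
Therefore $J\equiv0$, and $P\le1$ in $D$. Since $w\in W^{1,p}_{\rm loc}$ and $\nabla w=0$ a.e. on $K$, the function $w$ is $1$-Lipschitz.

Letting $|x|\to\infty$ in (7) gives $r_e(z)\ge1$. Taking $z\in\overline E$ gives $d\ge1$. ∎

**Lemma 6.** $N|E|\ge(1-2p\delta)\operatorname{Per}(E)$.

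*Proof.* Let $Y=p(x\cdot\nabla v)|\nabla v|^{p-2}\nabla v-|\nabla v|^px$. Inner variations of the $p$-energy give $\operatorname{div}Y=(p-N)|\nabla v|^p$ in $\mathcal D'(D)$.

Test this identity with $\zeta_t=\min\{1,(v/t-1)_+\}$. A cutoff at infinity produces no error in the limit, because $\nabla v\in L^p$. We get
$$(N-p)\int\zeta_t|\nabla v|^p=(p-1)\int x\cdot\nabla v\,d\mu_t .$$
Since $\nabla v$ is now known to be bounded, Lemma 4 applies. Together with (5), it gives $\alpha\mu(\mathbb R^N)=\int g\,x\cdot\nu\,d\mu$. In terms of $\hat g=g/\alpha\in[1-\varepsilon,1]$, this is
$$\int\hat g^{p-1}d\sigma=\int\hat g^{p}\,x\cdot\nu\,d\sigma .$$
Take the origin in $\overline E$, so that $|x|\le d$ on $\partial^*E$. Then
$$N|E|=\int x\cdot\nu\,d\sigma\ge\int\hat g^{p-1}d\sigma-p\varepsilon d\operatorname{Per}(E)\ge(1-p\varepsilon-p\delta)\operatorname{Per}(E).$$
The lemma follows since $\varepsilon\le\delta$. ∎

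## 5. Consequences of the lower bound on the field

From now on, assume $\varepsilon\le1/2$.

**Lemma 7.** There is $\theta=\theta(N,p)\in(0,1)$ such that
$$|B_r(x)\setminus E|\ge\theta|B_r|\qquad(x\in\Omega^c,\ r>0).$$
In particular, $E=\Omega$ up to a null set. Moreover, if $Z$ is a bounded vector field with $\operatorname{div}Z\ge N$ in $\mathcal D'(\Omega)$, then
$$N|E|\le\|Z\|_\infty\operatorname{Per}(E). \tag{9}$$

*Proof.* For $x\in\Omega^c$, the function $V(r)=|B_r(x)\setminus E|$ is positive for all $r>0$. We have $|\nabla u|\le b$, and $\nabla u=0$ a.e. in $E$. So for a.e. $r$, equation (1) gives
$$a^{p-1}\sigma(B_r(x))\le\mu(B_r(x))\le b^{p-1}V'(r).$$
By the isoperimetric inequality,
$$c_NV^{(N-1)/N}\le\sigma(B_r(x))+V'\le(2^{p-1}+1)V'.$$
Integration gives the density bound. Lebesgue's density theorem then gives $|E\triangle\Omega|=0$.

Let $\chi_s(x)=|E\cap B_s(x)|/|B_s|$. This function is Lipschitz and is at most $1-\theta$ on $\Omega^c$. It satisfies $\int|\nabla\chi_s|\le\operatorname{Per}(E)$ and tends to $\mathbf 1_E$ in $L^1$ as $s\to0$. Hence
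$$\varphi_s=\tfrac2\theta\big(\chi_s-1+\tfrac\theta2\big)_+$$
has compact support in $\Omega$ and tends to $\mathbf 1_E$ in $L^1$. By lower semicontinuity,
$$\liminf_{s\to0}\int|\nabla\min\{\chi_s,1-\tfrac\theta2\}|\ge(1-\tfrac\theta2)\operatorname{Per}(E).$$
Subtracting, we get $\limsup\int|\nabla\varphi_s|\le\operatorname{Per}(E)$. Testing $\operatorname{div}Z\ge N$ with $\varphi_s$ proves (9). ∎

The next lemma turns the a.e. bound $g\ge a$ into information at every contact point.

**Lemma 8.** Let $x_0\in\Omega^c$, and let $\varphi$ be $C^1$ near $x_0$. Suppose that $\varphi(x_0)=w(x_0)=1$, that $\nabla\varphi(x_0)\ne0$, and that $\varphi\ge w$ on $\Omega^c$ near $x_0$. Then $|\nabla\varphi(x_0)|\ge1-\varepsilon$.

*Proof.* Rotate so that $\nabla\varphi(x_0)=\lambda e_N$ with $\lambda>0$. Let $\mathcal C$ be the class of pairs $(V,F)$ with these properties:

- $F$ has locally finite perimeter, contains $\{y_N<0\}$ up to a null set, and satisfies $|B_r\setminus F|\ge\theta|B_r|$ for all $r>0$;
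- $V\ge0$ is $1$-Lipschitz on $\mathbb R^N$ and vanishes a.e. on $F$;
- $\Delta_pV\ge(1-\varepsilon)^{p-1}|D\mathbf 1_F|$.

This class is invariant under $(V,F)\mapsto(V(t\,\cdot)/t,F/t)$. The Lipschitz bound controls $\Delta_pV$ locally, and hence the perimeter of $F$. By (F3) and lower semicontinuity of perimeter, $\mathcal C$ is compact in $C_{\rm loc}\times L^1_{\rm loc}$.

Near $x_0$ we have $\{\varphi<1\}\subset\Omega$ and $v\le\alpha(w-1)\le\alpha(\varphi-1)_+$. By Lemma 7 and the same compactness argument, the pairs
$$\Big(\frac{v(x_0+t\,\cdot)}{\alpha t},\ \frac{E-x_0}{t}\Big)$$
converge along a sequence $t\to0$ to an element of $\mathcal C$ with $V\le\lambda(y_N)_+$.

The functional $\sup_{y_N>0}V(y)/y_N$ is lower semicontinuous. Let $(V,F)$ minimize it over $\mathcal C$, with value $\lambda_0\le\lambda$. Then $\lambda_0>0$: otherwise $V=0$, so $F$ has zero perimeter, contrary to the first property.

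Fix $R>0$. Let $H$ be the $p$-harmonic function in the half-ball $B_R^+$ with boundary values $V$. Then $V\le H\le\lambda_0y_N$. By odd reflection, $H(y)=\kappa y_N+o(|y|)$ at the origin, for some $\kappa\le\lambda_0$. Any blow-up of $(V,F)$ at the origin belongs to $\mathcal C$, and its first component lies below $\kappa(y_N)_+$. Minimality forces $\kappa=\lambda_0$.

In particular $\nabla H(0)\neq0$. Near the origin, the nonnegative function $\lambda_0y_N-H$ therefore solves a linear uniformly elliptic equation, and its gradient vanishes at $0$. By Hopf's lemma and the strong maximum principle, it vanishes near $0$. By (F1), it vanishes throughout $B_R^+$. Thus $V=\lambda_0y_N$ on $\partial B_R^+$.

Since $R$ is arbitrary, $V=\lambda_0(y_N)_+$, and so $F=\{y_N<0\}$ up to a null set. The third property gives $\lambda_0\ge1-\varepsilon$. ∎

For $z\in\Omega$, apply Lemma 8 to $|x-z|/r_i(z)$ at a point of $\Omega^c$ nearest to $z$. By (7),
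$$r_i(z)\le(1-\varepsilon)^{-1}. \tag{10}$$

## 6. A large inscribed ball, and rigidity

**Proposition 9.** Suppose $\delta\le\eta^2$ with $0<\eta\le1/10$. Then the inradius $r_*=\max_zr_i(z)$ satisfies $r_*\ge1-C(N,p)\eta^{1/N}$.

*Proof.* We may assume $r_*<1$. Define
$$f(s)=\frac{1+2\eta^2}{\eta}\big(1-e^{-\eta(s-1)}\big).$$
This function is increasing and bounded above, with $f(1)=0$, $f'(1)=1+2\eta^2$ and $f''=-\eta f'$. The inequality $f'(s)\ge1$ implies $s\le1+2\eta$. It follows that $f(s)\le s-1+4\eta^3$ for $s\ge1$.

Put $W=f(w)\ge0$, and define the corrected distance
$$\psi(y)=\min_{x\in\Omega^c}\big(|x-y|-W(x)\big),\qquad y\in\Omega .$$
It is $1$-Lipschitz and locally semiconcave in $\Omega$. Proposition 5 gives $w(x)-1\le|x-y|$, so
$$-4\eta^3\le\psi\le r_* .$$
Set $\rho=(1-5\eta)^{-1}$. We claim that
$$|\nabla\psi|=1,\qquad\Delta\psi\le-\frac{N-1}{\rho-\psi}\qquad\text{a.e. in }\Omega. \tag{11}$$

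By Alexandrov's theorem, it suffices to consider a point $y$ where $\psi$ is twice differentiable. Let $x$ be a minimizer, and put $t=|x-y|>0$ and $n=(x-y)/t$. Then
$$W\le|\cdot-y|-\psi(y)\ \text{ on }\Omega^c,\quad\text{with equality at }x. \tag{12}$$

If $w(x)=1$, then $\varphi=f^{-1}(|\cdot-y|-\psi(y))$ is admissible in Lemma 8. But $|\nabla\varphi(x)|=(1+2\eta^2)^{-1}<1-\eta^2\le1-\varepsilon$, a contradiction. So $x$ lies in the open set $D\subset\Omega^c$.

Now (12) gives $\nabla W(x)=n$. Hence $W$ is smooth near $x$, and
$$D^2W(x)\le(I-n\otimes n)/t. \tag{13}$$
At $x$ we have $P=|\nabla w|=1/f'(w)$. Since $P\le1$, we get $w\le1+2\eta$. Since $w\ge1$, we get $P\ge(1+2\eta^2)^{-1}\ge1-\eta$. The $nn$ entry of (13) gives $w_{nn}\le\eta P^2$.

Write $\operatorname{tr}'$ for the trace over $n^\perp$. By (6),
$$\operatorname{tr}'D^2W(x)\ge P\Big(\frac{N-1}{w}-(p-1)\eta\Big)\ge(N-1)(1-4\eta)>\frac{N-1}{\rho}. \tag{14}$$
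Comparing with (13), we find $t<\rho$.

Put $s=1-t/\rho>0$. For small $\xi\perp n$,
$$\psi(y+s\xi)+W(x+\xi)\le|x-y+(1-s)\xi|,$$
with equality at $\xi=0$. Take second derivatives in $\xi$, take the trace, and use (14):
$$s^2\operatorname{tr}'D^2\psi(y)\le(N-1)\Big(\frac{(1-s)^2}{t}-\frac1\rho\Big)=-\frac{(N-1)s}{\rho}.$$
Since $\psi(y)\le t$, this yields
$$\operatorname{tr}'D^2\psi(y)\le-\frac{N-1}{\rho-t}\le-\frac{N-1}{\rho-\psi(y)}.$$
Finally, $|x-\cdot|-W(x)$ touches $\psi$ from above at $y$. So $\nabla\psi(y)=-n$ and $\psi_{nn}(y)\le0$. This proves (11).

The function $S=\rho-\psi$ takes values between $S_0=1-r_*>0$ and $S_1=\rho+4\eta^3$. It is locally semiconvex, so the singular part of $\Delta S$ is nonnegative. Thus $\Delta S\ge(N-1)/S$ as measures. Consider
$$Z=(S-S_0^NS^{1-N})\nabla S .$$
The scalar factor is nonnegative and increasing in $S\ge S_0$. By (11),
$$\operatorname{div}Z\ge1+(N-1)S_0^NS^{-N}+(N-1)(1-S_0^NS^{-N})=N.$$
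Lemma 6 and (9) now give
$$1-2p\eta^2\le S_1-S_0^NS_1^{1-N}.$$
Since $S_1=1+O(\eta)$, we conclude that $S_0^N\le C\eta$. ∎

**Proposition 10.** Let $E_j$ be normalized conductors with $\delta_j\to0$. Translate them so that $B_{r_j}(0)$ is a largest ball in $\Omega_j$. Then $r_j\to1$, and $w_j\to\max\{1,|x|\}$ locally uniformly.

*Proof.* Proposition 9 and (10) give $r_j\to1$. By Proposition 5 and (7), every subsequence has a further subsequence converging locally uniformly to some $w_\infty$ with $1\le w_\infty\le\max\{1,|x|\}$.

The function $w_\infty^{-\alpha}$ is $p$-harmonic in $\{w_\infty>1\}$. By (F1), the set $\{|x|>1:\ w_\infty(x)=|x|\}$ is both open and closed in $\{|x|>1\}$. It suffices to show that this set is nonempty.

Suppose it is empty. Then $w_\infty^{-\alpha}>2^{-\alpha}$ on $\partial B_2$. By comparison, there is a fixed $\kappa\in(0,1)$ such that, for large $j$ in the subsequence,
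$$u_j\ge\underline u_j:=1-\kappa\big(1-(r_j/|x|)^\alpha\big)\qquad\text{for }r_j\le|x|\le2 .$$
Apply Lemma 8 to $\underline u_j^{-1/\alpha}$ at a point of $\partial B_{r_j}\cap\Omega_j^c$. It gives $\kappa/r_j\ge1-\varepsilon_j$, which is false for large $j$. ∎

**Proof of Theorem 1.** Here $\delta=0$. Apply Proposition 10 to the constant sequence. After normalization and translation, $B_1\subset\Omega\subset\overline E\subset K=\overline B_1$. Undoing the normalization gives the radius $\alpha/c$. ∎

## 7. The linear estimate

**Proof of Theorem 2.** In the normalization $b=\alpha$ we have $d^2(b-a)=\alpha\delta d$. If the theorem fails, there are normalized conductors $E_j$ with
$$h_j:=h(E_j)>j\,\delta_jd_j,$$
and either all the $\overline E_j$ are connected or the $d_j$ are bounded. Since $h_j\le d_j$, we have $\delta_j\to0$. Since $d_j\ge1$, we have
$$\varepsilon_j=o(h_j). \tag{15}$$

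Translate as in Proposition 10. In the connected case, $\overline E_j$ contains $0$ and eventually misses $\partial B_2$, so it lies in $B_2$. In both cases the sets are therefore uniformly bounded. Proposition 10 then gives $\overline E_j\subset B_{1+o(1)}$ and $B_{1-o(1)}\subset\Omega_j$. Hence $h_j\to0$.

**Step 1: linearization.** Translate again, so that the minimum defining $h_j$ is attained at $0$. By Proposition 5, (10) and (15), for large $j$,
$$1-h_j\le r_i(0)\le r_e(0)\le1+2h_j .$$
Write $x=r\vartheta$ with $|\vartheta|=1$, and put
$$U_j=\frac{w_j-|x|}{h_j}.$$
By (7), $|U_j|\le2r$ for $r\ge r_i(0)$, and in particular on $\Omega_j^c$. By Proposition 5, $U_j$ is nonincreasing along every ray from the origin.

On compact subsets of $\{r>1\}$, (F1) gives $w_j\to|x|$ in $C^1$. Schauder estimates improve this to smooth convergence. Subtracting $\mathcal F[|x|]=0$ from (6) gives a linear uniformly elliptic equation for $U_j$, with smoothly converging coefficients. So a subsequence converges in $C^2_{\rm loc}(\{r>1\})$ to a function $U$ with
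$$|U|\le2r,\qquad U_r\le0,\qquad LU=0.$$
Here $L$ is the linearization of $\mathcal F$ at $|x|$:
$$LU=(p-1)U_{rr}-\frac{N-1}{r}U_r+\frac{\Delta_{\mathbb S^{N-1}}U+(N-1)U}{r^2}.$$

Let $\gamma=\frac{N-1}{p-1}>1$. The radial solutions of $LU=0$ are spanned by $r$ and $r^\gamma$. By the growth bound, the spherical mean of $U$ equals $cr$ for some constant $c$.

Put
$$f_0(r)=\frac{\gamma r-r^\gamma}{\gamma-1},\qquad Q(r)=1-(r-1)-2\gamma(r-1)^2 .$$
Then $f_0(1)=Q(1)=1$, $f_0'(1)=0$, $Q'(1)=-1$ and $LQ(1)=-2(N-1)$. Fix $R>1$ so close to $1$ that $f_0>0$, $Q>0$ and $LQ<0$ on $[1,R]$.

**Step 2: comparison up to the boundary.** *Let $V$ be a smooth solution of $LV=0$ in $\mathbb R^N\setminus\{0\}$, with $V_r=0$ on $\{r=1\}$ and $V\ge U$ on $\{r=R\}$. Then*
$$\limsup_{j\to\infty}\ \max_{\Omega_j^c\cap\overline B_R}(U_j-V)\le0. \tag{16}$$

To prove this, let $\lambda_j$ be the maximum of $(U_j-V)/Q$ on $\Omega_j^c\cap\overline B_R$, attained at $x_j$. The $\lambda_j$ are bounded. If (16) fails, then along a subsequence $\lambda_j\to\lambda>0$ and $x_j\to x_*$ with $1\le|x_*|\le R$. Since $U\le V$ on $\{r=R\}$, in fact $|x_*|<R$.

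The function
$$\varphi_j=|x|+h_j(V+\lambda_jQ)$$
touches $w_j$ from above at $x_j$, relative to $\Omega_j^c$. Its gradient there is nonzero for large $j$. One of the following cases occurs infinitely often.

*Case $w_j(x_j)>1$.* The contact point lies in the open set $D_j$, and $w_j$ is smooth near it. By ellipticity,
$$0\le\mathcal F[\varphi_j](x_j)=h_j\big(\lambda LQ(x_*)+o(1)\big)<0,$$
a contradiction.

*Case $w_j(x_j)=1$.* By (7), $|x_j|\le1+2h_j$, so $|x_*|=1$. Lemma 8 gives
$$1-\varepsilon_j\le|\nabla\varphi_j(x_j)|=1-h_j(\lambda+o(1)),$$
which contradicts (15).

This proves (16). In particular, $U\le V$ in $\{1<r<R\}$.

**Step 3: the limit is a translation.** For $\ell\ge1$, let $f_\ell$ solve
$$(p-1)r^\gamma(r^{-\gamma}f_\ell')'=\frac{\ell(\ell+N-2)-(N-1)}{r^2}f_\ell,\qquad f_\ell(1)=1,\quad f_\ell'(1)=0 .$$
The coefficient on the right is nonnegative, so $f_\ell\ge1$ for $r\ge1$. The function $f_0$ solves the same problem with $\ell=0$.

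Given $\eta>0$, choose a finite sum of spherical harmonics $Y_\ell$ of degree $\ell$ with
$$U(R\vartheta)\le\sum_\ell Y_\ell(\vartheta)\le U(R\vartheta)+\eta .$$
Step 2 applies to $V=\sum_\ell Y_\ell(\vartheta)f_\ell(r)/f_\ell(R)$. Taking spherical means in $U\le V$ gives
$$cr\le(cR+\eta)\frac{f_0(r)}{f_0(R)}\qquad(1<r<R).$$
Let $\eta\to0$ and $r\to1$. Then $c\le cR/f_0(R)$. Since $0<f_0(R)<R$, it follows that $c\ge0$.

But $U_r\le0$, and the spherical mean of $U_r$ is $c$. Hence $U_r\equiv0$. The equation becomes $\Delta_{\mathbb S^{N-1}}U+(N-1)U=0$. Therefore $U=\xi\cdot\vartheta$ for some $\xi\in\mathbb R^N$.

**Step 4: a better centre.** Apply (16) with $V=\xi\cdot\vartheta$, and use $w_j\ge1$. Uniformly for $x\in\Omega_j^c\cap\overline B_R$,
$$\frac{1-|x|}{h_j}\le U_j(x)\le\xi\cdot\vartheta+o(1).$$
For $x\in\overline E_j$ with $|x|\ge1/2$, monotonicity along rays gives, again uniformly,
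$$\frac{1-|x|}{h_j}=U_j(x)\ge U_j(R\vartheta)=\xi\cdot\vartheta+o(1).$$
Moreover, $|x+h_j\xi|=|x|+h_j\,\xi\cdot\vartheta+O(h_j^2)$ for $|x|\ge1/2$. Points with $|x|>R$ in the first estimate, or $|x|<1/2$ in the second, plainly do not affect the resulting bounds
$$r_i(-h_j\xi)\ge1-o(h_j),\qquad r_e(-h_j\xi)\le1+o(h_j).$$
These give $0<h_j\le o(h_j)$, a contradiction. ∎

**Proof of Corollary 3.** On a bounded component of $K^c$ we would have $u\equiv1$, which is excluded by $a>0$. So $K^c$ is connected and $0<u<1$ there. Extend $u$ by $1$ on $K$.

The compact sets $\{u\ge t\}$ decrease to $K$ as $t\uparrow1$. For $t$ near $1$ we have $\nabla u\ne0$ on $\{u=t\}$, so $E_t=\{u>t\}$ is smooth. Each component of $E_t$ meets $K$ by the maximum principle, so $E_t$ is connected.

Comparison and (F1) give $u=O(|x|^{-\alpha})$ and $\nabla u=O(|x|^{-\alpha-1})$ at infinity. Thus $E_t$ is a conductor with potential $\min\{1,u/t\}$, and its field lies in $[a-o(1),b+o(1)]$. Apply Theorem 2, and let $t\uparrow1$ along a sequence for which the centres and radii converge. ∎

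## 8. Sharpness

In these examples, $a$ and $b$ are the minimum and maximum of the field.

**The linear rate is optimal for all $N$ and $p$.** Let $E$ be the ellipsoid with semi-axes $1+s,1,\dots,1$. Then $h(E)\ge s$. By Blaschke's rolling theorem, each boundary point has an inscribed tangent ball of radius $(1+s)^{-1}$ and an enclosing tangent ball of radius $(1+s)^2$. Comparison gives $\alpha(1+s)^{-2}\le g\le\alpha(1+s)$. Hence $b-a=O(s)$ as $s\to0$.

**The factor $d^2$ cannot in general be improved.** Let $p=2$ and $N\ge4$. Let $\Gamma$ be the circle $\{|x'|=L,\ x''=0\}$ in $\mathbb R^2\times\mathbb R^{N-2}$, with $L$ large. Put $\varrho=\operatorname{dist}(x,\Gamma)$. Using chord length as the parameter,
$$\Phi(x):=\int_\Gamma\frac{d\mathcal H^1(y)}{|x-y|^{N-2}}=\int_{-2L}^{2L}\Big(\varrho^2+\frac{|x'|}{L}t^2\Big)^{\frac{2-N}2}\frac{dt}{\sqrt{1-t^2/(4L^2)}} .$$
Splitting the integral at $|t|=L$ shows that $\Phi=c\varrho^{3-N}+O(1/L)$ in $C^1(\{\frac12\le\varrho\le2\})$, where $c=c(N)>0$.

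By this expansion and the maximum principle, $E=\{\Phi>c\}$ is a smooth solid torus with potential $\min\{1,\Phi/c\}$. It satisfies
$$g=N-3+O(1/L),\qquad d=2L+O(1),\qquad h(E)\ge L-2 .$$
Both sides of (2) are therefore of order $L$. So the right side cannot be multiplied by any factor that tends to $0$ as $bd\to\infty$. The example also shows that $b/a\to1$ alone does not imply closeness to a ball.

**Connectedness is needed for a universal constant.** Let $p=2$, and take two unit balls whose centres are at distance $L$. Near either ball, the potential of the charge on the other is a constant plus $O(L^{1-N})$ in $C^3$. Schauder estimates and symmetry give $b-a=O(L^{1-N})$. Thus $d^2(b-a)$ stays bounded, while $h(E)\ge L/2$.

## References

- [AFM] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Minkowski inequalities via nonlinear potential theory*, Arch. Ration. Mech. Anal. 244 (2022).
- [BNST] B. Brandolini, C. Nitsch, P. Salani, C. Trombetti, *On the stability of the Serrin problem*, J. Differential Equations 245 (2008).
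- [CGPS] A. Cianchi, J. Gonçalves da Silva, G. Poggesi, P. Salani, *Stability for overdetermined anisotropic p-Laplacian problems*, arXiv:2612.14529.
- [CP] G. Ciraolo, L. Pollastro, *Quantitative results for fractional overdetermined problems in exterior and annular sets*, arXiv:2209.14679.
- [DM] M. G. Delgadino, F. Maggi, *Alexandrov's theorem revisited*, Anal. PDE 12 (2019).
- [DR] J. Domingo-Pasarin, X. Ros-Oton, *Regularity of Lipschitz free boundaries for weak solutions of Alt–Caffarelli type problems*, arXiv:2601.20493.
- [DS] D. De Silva, *Free boundary regularity for a problem with right hand side*, Interfaces Free Bound. 13 (2011).
- [FZ] A. Figalli, Y. R.-Y. Zhang, *Serrin's overdetermined problem in rough domains*, arXiv:2407.02293.
- [GS] N. Garofalo, E. Sartori, *Symmetry in exterior boundary value problems for quasilinear elliptic equations via blow-up and a priori estimates*, Adv. Differential Equations 4 (1999).
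- [Li] P. Lindqvist, *Notes on the Stationary p-Laplace Equation*, Springer, 2019.
- [LV1] J. L. Lewis, A. L. Vogel, *A symmetry theorem revisited*, Proc. Amer. Math. Soc. 130 (2002).
- [LV2] J. L. Lewis, A. L. Vogel, *Symmetry theorems and uniform rectifiability*, Bound. Value Probl. (2007), Article 30190.
- [Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
- [MP] R. Magnanini, G. Poggesi, *Nearly optimal stability for Serrin's problem and the Soap Bubble theorem*, Calc. Var. Partial Differential Equations 59 (2020).
- [MR] O. Mendez, W. Reichel, *Electrostatic characterization of spheres*, Forum Math. 12 (2000).
- [Po] G. Poggesi, *Radial symmetry for p-harmonic functions in exterior and punctured domains*, arXiv:1801.07105.
- [Re] W. Reichel, *Radial symmetry for an electrostatic, a capillarity and some fully nonlinear overdetermined problems on exterior domains*, Z. Anal. Anwendungen 15 (1996); *Radial symmetry for elliptic boundary-value problems on exterior domains*, Arch. Ration. Mech. Anal. 137 (1997).
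- [Se] J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964).
- [To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).
- [Z] Y. R.-Y. Zhang, *Serrin's overdetermined theorem and weak Bernoulli laws without Alt–Caffarelli regularity*, arXiv:2605.02034.
- [ZZ] Y. Zhang, W. Zou, *Stability of Serrin-type overdetermined problems for the p-Laplacian and related operators*, arXiv:2610.27953.
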